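\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{scon}{Weak Schanuel condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\md}{\operatorname{m.dim}}
\newcommand{\rk}{\operatorname{rk}}

\title[The sum-product problem for a power function]{The sum-product problem for an irrational power function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sum-product conjecture of Erd\H{o}s and Szemer\'edi fails for the real numbers. We show that it becomes true when the logarithm is replaced by a generic power function. For all but countably many real $\tau$, every $k$ and every finite set $A$ of positive reals, the $k$-fold sumset of $A$ or of $A^{\tau}$ has $|A|^k$ elements, up to a power of $\log|A|$. For these functions this gives the optimal exponent in the problem of Elekes, Nathanson and Ruzsa on convexity and sumsets. Under Schanuel's conjecture the result holds for every irrational $\tau$.
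\end{abstract}

\maketitle

\section{Introduction}

Let $\tau\in\R\setminus\Q$. For a finite set $A\subseteq\R_{>0}$ put $A^{\tau}=\{a^{\tau}: a\in A\}$, and let $kA$ be the set of all sums of $k$ elements of $A$. We are interested in exponents with the following property.

\begin{scon}
There is an integer $N\geq 1$ such that every finite $A\subseteq\R_{>0}$ satisfies
\begin{equation}\label{wsc}
\md(A)\leq N\big(\td(A\cup A^{\tau})+1\big),
\end{equation}
where $\md$ denotes the rank of the generated multiplicative group and $\td$ denotes the transcendence degree over $\Q$.
\end{scon}

\noindent For such $\tau$, one of the two sets $A$ and $A^{\tau}$ always has almost as many sums as possible.

\begin{thmA}
Let $\tau$ satisfy the weak Schanuel condition and let $k\geq 2$. Then there are $c,D>0$ such that
\begin{equation*}
\max\big\{|kA|,\ |k(A^{\tau})|\big\}\geq c\,\frac{|A|^k}{(\log|A|)^{D}}
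\end{equation*}
for every finite $A\subseteq\R_{>0}$ with $|A|\geq 2$. Moreover, for every $\varepsilon>0$ there is $c'>0$ such that for each such $A$, one of the sets $X\in\{A,A^{\tau}\}$ satisfies
\begin{equation*}
|X+B|\geq c'\,(|A||B|)^{1-\varepsilon}\quad\text{for all finite nonempty } B\subseteq\R.
\end{equation*}
In particular, $|A+A^{\tau}|\geq c'|A|^{2-2\varepsilon}$.
\end{thmA}

\noindent The exponent $k$ is optimal, since $|kA|\leq|A|^k$. By a theorem of Bays, Kirby and Wilkie \cite{bkw}, all but countably many real numbers satisfy the weak Schanuel condition. For these $\tau$, Theorem A is unconditional, the constants do not depend on $\tau$, and one can take $D=4k^2+5k$. Schanuel's conjecture implies the condition for every irrational $\tau$ (see Proposition \ref{fromschanuel}).\\

\noindent Theorem A belongs to a line of work that starts with the conjecture of Erd\H{o}s and Szemer\'edi \cite{es} that a finite set $A$ has at least $c|A|^{k-\varepsilon}$ sums or products of $k$ elements. For positive reals, this is a statement about the sumsets of $A$ and of $\log A$. Elekes, Nathanson and Ruzsa \cite{enr} replaced the logarithm by an arbitrary strictly convex or concave function $f$. They proved that
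\begin{equation*}
\max\big\{|A+A|,\ |f(A)+f(A)|\big\}\quad\text{and}\quad |A+f(A)|
\end{equation*}
are both at least $c|A|^{5/4}$. The problem of finding the right exponent has been studied since then. It was raised by Li and Roche-Newton \cite{lrn}, among others, and Stevens and Warren \cite{sw} reached $49/38-\varepsilon$. Hanson, Roche-Newton and Rudnev \cite{hrr} obtained arbitrarily large exponents for functions with many monotone derivatives, but they need exponentially many summands and a set $A$ with small doubling.

The exponent $2$ is not correct for all $f$. Following the disproof of the unit distance conjecture (see \cite{remarks}), Bloom, Sawin, Schildkraut and Zhelezov \cite{bssz} used number fields of large degree to disprove the sum-product conjecture over $\R$. This leaves the question of which functions do have exponent $2$. To our knowledge, no power function was known to have it. Theorem A answers the question for all but countably many power functions, and for any number of summands. It can be compared with the results of Alon, Buci\'c and Sauermann \cite{abs} on distances in typical norms. There the exceptions form a meagre subset of a space of convex bodies, which gives no information about a prescribed one-parameter family.\\

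\noindent Some hypothesis on $\tau$ is needed. Let $\tau=a/b$ with positive integers $a,b$, and let $A=\{1^b,2^b,\dots,n^b\}$. Then $|kA|\leq kn^b$ and $|k(A^{\tau})|\leq kn^a$, so the conclusion fails for $k>\max\{a,b\}$. Thus, under Schanuel's conjecture, a positive number $\tau$ satisfies the conclusion of Theorem A for all $k$ if and only if it is irrational. We have no unconditional proof for any familiar exponent such as $\sqrt2$. However, the theorem of \cite{bkw} does apply to some computable numbers, by Jones and Servi \cite{js}.\\

\noindent The first part of Theorem A remains true when each summand is passed through a rational function.

\begin{thmB}
Let $\tau$ satisfy the weak Schanuel condition, let $k\geq2$ and let $g_1,\dots,g_k,h_1,\dots,h_k\in\R(T)$ be non-constant. Then there are $c,D>0$ such that
\begin{equation*}
\max\big\{|g_1(A)+\dots+g_k(A)|,\ |h_1(A^{\tau})+\dots+h_k(A^{\tau})|\big\}\geq c\,\frac{|A|^k}{(\log|A|)^{D}}
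\end{equation*}
for every finite $A\subseteq\R_{>0}$ with $|A|\geq2$ such that $A$ contains no pole of any $g_i$ and $A^{\tau}$ contains no pole of any $h_i$.
\end{thmB}

\noindent This covers differences and sums of dilates, and also functions such as $x^{\tau}+x^{2\tau}$ and $x^{\tau}/(1+x^{\tau})$.

\subsection{The method and its sources}
The strategy is taken from Hieronymi's work \cite{hier} on the real field with a power function and a dense multiplicative subgroup. There, an additive relation lowers the transcendence degree, a Schanuel condition turns this loss into multiplicative dependence, and the Mann property of groups of finite rank deals with what remains. Zilber \cite{zilber} combines the same ingredients in his study of exponential sums.

A small sumset gives a large, unstructured family of additive relations, and the new step is to convert it into a loss of transcendence degree. Lemma \ref{mainlemma} shows that if $A$ has few sums, then most of $A$ has transcendence degree much smaller than $\md(A)$. If this happens to both $A$ and $A^{\tau}$, then \eqref{wsc} allows us to halve the multiplicative rank by discarding a few elements. After $\log|A|$ such steps the rank is bounded and the Mann property applies.

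Several of the tools have precedents. Valuations were used to bound additive relations by Chang \cite{chang} and by Bourgain and Chang \cite{bc}. The Mann property was applied to sets with few products by Chang \cite{chang2} and Mudgal \cite{mudgal}, and Proposition \ref{boundedrank} is a variant of their arguments. Proposition \ref{rotundval} is related to the tropical treatment of Zilber's rotundity condition by Gallinaro \cite{gall}. The subspace chosen in Theorem \ref{separate} is a self-sufficient set in the sense of Hrushovski's predimension method, and the halving of balls in Lemma \ref{list} is the heavy-light argument of Sleator and Tarjan \cite{st}.

\subsection{Conventions and notations}
We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm. We regard $(\R_{>0},\cdot)$ as a $\Q$-linear space, and a \emph{subspace} is always a $\Q$-linear subspace of it. Thus $\md(S)$ is the dimension of the subspace generated by $S$. Since $x\mapsto x^{\tau}$ is an automorphism of this space, $\md(S^{\tau})=\md(S)$.

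For a field $F$ and a subset $S$ of an extension field, $\td(S/F)$ is the transcendence degree of $F(S)$ over $F$. For a tuple $a=(a_1,\dots,a_m)$ of nonzero field elements, $u\in\Z^m$ and a subgroup $L$ of $\Z^m$, we put
\begin{equation*}
\chi_u(a)=a_1^{u_1}\cdots a_m^{u_m},\qquad \chi_L(a)=\{\chi_u(a):u\in L\}.
\end{equation*}
The rank of $L$ is denoted by $\rk L$.

\subsection{Valuations}
Valuations are written additively and take values in arbitrary ordered abelian groups, with $v(0)=\infty$. We need three standard facts.
\begin{itemize}
\item[(V1)] A valuation on a field extends to every extension field.
\item[(V2)] If $y_1,\dots,y_m$ are algebraically independent over $F$, then $F(y)$ has a valuation $w$ that is trivial on $F$ and satisfies $w(\chi_u(y))\neq0$ for all nonzero $u\in\Z^m$.
\item[(V3)] A non-constant $g\in F(T)$ can be written as
\begin{equation}\label{expansion}
g(T)=\kappa+T^{e}\rho(T),
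\end{equation}
where $\kappa\in F$, $e\in\Z\setminus\{0\}$, and $\rho\in F(T)$ has neither a zero nor a pole at $0$. If $v$ is a valuation on an extension of $F$ that is trivial on $F$, and $x\neq0$ satisfies $v(x)>0$, then $v(g(x)-\kappa)=e\,v(x)$.
\end{itemize}

\section{A weak Schanuel condition and the Mann property}

A real number is \emph{exponentially transcendental} if it is not definable without parameters in the real exponential field. Only countably many real numbers fail to have this property.

\begin{thm}[\cite{bkw}, Theorem 1.1]\label{bkwthm}
Let $\tau\in\R$ be exponentially transcendental and let $y_1,\dots,y_m\in\R_{>0}$ be multiplicatively independent. Then
\begin{equation*}
\td\big(y_1,\dots,y_m,y_1^{\tau},\dots,y_m^{\tau}/\Q(\tau)\big)\geq m.
\end{equation*}
\end{thm}

\noindent Applying this to a maximal multiplicatively independent subset of $A$ gives the following.

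\begin{cor}
Every exponentially transcendental $\tau$ satisfies \eqref{wsc} with $N=1$.
\end{cor}

\noindent For the remaining irrational numbers we rely on the real case of Schanuel's conjecture. It is used only in Proposition \ref{fromschanuel}.

\begin{conj}[Schanuel]\label{schanuel}
If $\ell_1,\dots,\ell_r\in\R$ are linearly independent over $\Q$, then $\td(\ell_1,\dots,\ell_r,e^{\ell_1},\dots,e^{\ell_r})\geq r$.
\end{conj}

\begin{prop}\label{fromschanuel}
Assume Conjecture \ref{schanuel}. Then every irrational $\tau$ satisfies \eqref{wsc} with $N=2$.
\end{prop}

\begin{proof}
Let $V$ be the $\Q$-span in $(\R,+)$ of the numbers $\ln a$ and $\tau\ln a$, where $a\in A$, and let $r=\dim_{\Q}V$. Then $r\geq\md(A)$. Choose a basis $\ell_1,\dots,\ell_s$ of the $\Q(\tau)$-span of $V$ among the numbers $\ln a$. Since $\tau$ is irrational, the $2s$ elements $\ell_i,\tau\ell_i$ of $V$ are linearly independent over $\Q$. Hence $s\leq r/2$.

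Now $V\subseteq\Q(\tau,\ell_1,\dots,\ell_s)$, and every element of $\exp(V)$ is algebraic over $\Q(A\cup A^{\tau})$. Conjecture \ref{schanuel}, applied to a basis of $V$, gives
\begin{equation*}
r\leq s+1+\td(A\cup A^{\tau}).
\end{equation*}
Therefore $\md(A)\leq r\leq 2(\td(A\cup A^{\tau})+1)$.
\end{proof}

\subsection{The Mann property}
A solution of $b_1x_1+\dots+b_mx_m=1$ is \emph{non-degenerate} if no nonempty subsum of the left hand side vanishes. We use the Mann property in the uniform version due to Evertse, Schlickewei and Schmidt.

\begin{thm}[\cite{ess}, Theorem 1.1]\label{essthm}
Let $\Gamma$ be a subgroup of $(\C^{\times})^m$ of finite rank $r$ and let $b_1,\dots,b_m\in\C^{\times}$. Then $b_1x_1+\dots+b_mx_m=1$ has at most $\exp\big((6m)^{3m}(r+1)\big)$ non-degenerate solutions in $\Gamma$.
\end{thm}

\noindent This settles Theorem B for sets of bounded rank.

\begin{prop}\label{boundedrank}
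Let $g_1,\dots,g_k\in\R(T)$ be non-constant and let $r\geq0$. There is $c>0$ such that
\begin{equation*}
|g_1(A)+\dots+g_k(A)|\geq c|A|^k
\end{equation*}
for every finite $A\subseteq\R_{>0}$ that contains no pole of any $g_i$ and has $\md(A)\leq r$.
\end{prop}

\begin{proof}
In this proof, `bounded' means bounded in terms of $g_1,\dots,g_k$ and $r$. Write $g_1(T_1)+\dots+g_k(T_k)=P/Q$, where $Q$ is the product of the reduced denominators of the $g_i(T_i)$. Let $I\subseteq\Z^k$ be the set of exponents of the monomials that occur in $P$ or $Q$. For each subset of $I-I$ that does not span $\Q^k$, choose a nonzero vector of $\Z^k$ orthogonal to it. Let $Z$ be the finite set of chosen vectors. Call $x\in A^k$ \emph{exceptional} if
\begin{equation}\label{exceptional}
z_1x_1g_1'(x_1)+\dots+z_kx_kg_k'(x_k)=0\quad\text{for some } z\in Z.
\end{equation}
By \eqref{expansion}, each $Tg_i'(T)$ has nonzero order at $0$ and so is non-constant. If $z_i\neq0$, the equation in \eqref{exceptional} therefore leaves a bounded number of choices for $x_i$ once the other coordinates are fixed. So there are $O(|A|^{k-1})$ exceptional tuples. It suffices to show that each $s\in\R$ equals $\sum_i g_i(x_i)$ for only a bounded number of non-exceptional $x$. Indeed, this proves the proposition for large $|A|$, and small sets are absorbed in the constant.

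Fix $s$ and write $P-sQ=\sum_{u\in I_s}b_u\chi_u(T_1,\dots,T_k)$, where $I_s\subseteq I$ and all $b_u\neq0$. Let $x$ be non-exceptional with $\sum_i g_i(x_i)=s$. Partition $I_s$ into minimal nonempty blocks $J$ such that
\begin{equation}\label{block}
\sum_{u\in J}b_u\chi_u(x)=0.
\end{equation}
The number of partitions is bounded, so we may fix one. Let $\Delta$ be the set of differences $u-u'$ with $u,u'$ in a common block.

Suppose that $\Delta$ does not span $\Q^k$, and take $z\in Z$ orthogonal to $\Delta$. Then the equations \eqref{block} also hold at $(t^{z_1}x_1,\dots,t^{z_k}x_k)$ for every $t>0$. Hence $\sum_ig_i(t^{z_i}x_i)=s$ for all $t$ near $1$. Differentiating at $t=1$ shows that $x$ is exceptional, a contradiction.

So $\Delta$ spans $\Q^k$. As $x$ has positive coordinates, it is determined by the numbers $\chi_u(x)$ with $u\in\Delta$. Take a block $J$ and $u_0\in J$. By the minimality of $J$, the tuple $(\chi_{u-u_0}(x))_{u\in J\setminus\{u_0\}}$ is a non-degenerate solution of a linear equation with coefficients $-b_u/b_{u_0}$. Its coordinates lie in the group generated by $A$, which has rank at most $r$. By Theorem \ref{essthm} there is a bounded number of possibilities for this tuple, and hence for $x$.
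\end{proof}

\section{Rotund tuples and valuations}

The aim of this section is to separate the elements of a finite set by a fixed number of valuations, up to factors from a field of small transcendence degree.

For fields $F\subseteq E$ of characteristic $0$, let $\Omega_{E/F}$ be the $E$-vector space of K\"ahler differentials. Recall that the differentials of a transcendence basis of $E$ over $F$ form a basis of $\Omega_{E/F}$. The next lemma goes back to Ax \cite{ax}.

\begin{lem}[\cite{rosenlicht}, Proposition 4]\label{axlemma}
Let $K\subseteq E$ be fields of characteristic $0$, let $x_1,\dots,x_s\in E^{\times}$, and let $\beta_1,\dots,\beta_s\in K$ be linearly independent over $\Q$. If $\sum_l\beta_l\,dx_l/x_l=0$ in $\Omega_{E/K}$, then every $x_l$ is algebraic over $K$.
\end{lem}

\begin{defn}
Let $F$ be a subfield of $\R$ and let $q\geq1$ be an integer. A tuple $a\in\R_{>0}^m$ is \emph{$q$-rotund over $F$} if
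\begin{equation*}
q\cdot\td(\chi_L(a)/F)\geq\rk L
\end{equation*}
for every subgroup $L$ of $\Z^m$.
\end{defn}

\begin{prop}\label{rotundval}
Let $a\in\R_{>0}^m$ be $q$-rotund over $F$. Then there are valuations $v_1,\dots,v_q$ on $\R$, trivial on $F$, such that for every nonzero $u\in\Z^m$ there is $j$ with $v_j(\chi_u(a))\neq0$.
\end{prop}

\begin{proof}
Choose $F$-embeddings $\sigma_1,\dots,\sigma_q$ of $F(a)$ into a common field such that the images are algebraically independent from one another over $F$. Let $E$ be the compositum of the images. Then
\begin{equation}\label{tdcopies}
\td\big(\sigma_1(S)\cup\dots\cup\sigma_q(S)/F\big)=q\cdot\td(S/F)\quad\text{for all } S\subseteq F(a).
\end{equation}
Also $\Omega_{E/F}=\Omega_1\oplus\dots\oplus\Omega_q$, where $\Omega_j$ is the $E$-span of the differentials of the elements of $\sigma_j(F(a))$. Define $y\in E^m$ by $y_i=\sigma_1(a_i)\cdots\sigma_q(a_i)$. We claim that
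\begin{equation}\label{claim}
\td(\chi_L(y)/F)=\rk L\quad\text{for every subgroup } L\text{ of }\Z^m.
\end{equation}
Let $\theta_j:E^m\to\Omega_j$ be the $E$-linear map sending the $i$-th standard basis vector to $d\sigma_j(a_i)/\sigma_j(a_i)$, and let $\theta=\theta_1+\dots+\theta_q$. For $u\in\Z^m$ we have
\begin{equation*}
\theta_j(u)=\frac{d\sigma_j(\chi_u(a))}{\sigma_j(\chi_u(a))},\qquad\theta(u)=\frac{d\chi_u(y)}{\chi_u(y)}.
\end{equation*}

Suppose that \eqref{claim} fails, and let $L$ be a counterexample of minimal rank $r$. Put $K=F(\chi_L(y))$, so that $\td(K/F)<r$. The logarithmic differentials of the $\chi_u(y)$, with $u$ running through a basis of $L$, are linearly dependent in $\Omega_{K/F}$. Hence there is a nonzero vector $\omega$ in the $K$-span of $L$ with $\theta(\omega)=0$. Since the sum of the $\Omega_j$ is direct, $\theta_j(\omega)=0$ for all $j$.

Express $\omega$ in a basis of $L$, and let $\beta_1,\dots,\beta_s\in K$ be a $\Z$-basis of the additive group generated by its coefficients. Then
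\begin{equation*}
\omega=\beta_1u_1+\dots+\beta_su_s\quad\text{with } u_1,\dots,u_s\in L.
\end{equation*}
The relation $\sum_l\beta_l\theta_j(u_l)=0$ persists in $\Omega_{E/K}$. By Lemma \ref{axlemma}, each $u_l$ belongs to the subgroup
\begin{equation*}
L'=\{u\in L:\ \sigma_j(\chi_u(a))\text{ is algebraic over } K\text{ for } j=1,\dots,q\}.
\end{equation*}
By \eqref{tdcopies} and rotundity,
\begin{equation*}
\rk L'\leq q\cdot\td(\chi_{L'}(a)/F)\leq\td(K/F)<r.
\end{equation*}
By the minimality of $r$, \eqref{claim} holds for $L'$. So $\theta$ maps a basis of $L'$ to an $E$-linearly independent set, and is therefore injective on the $E$-span of $L'$. But $\omega$ is a nonzero element of this span and $\theta(\omega)=0$. This contradiction proves \eqref{claim}.

In particular, $y_1,\dots,y_m$ are algebraically independent over $F$. By (V2) and (V1) there is a valuation $w$ on $E$, trivial on $F$, such that
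\begin{equation*}
\sum_{j=1}^qw\big(\sigma_j(\chi_u(a))\big)=w(\chi_u(y))\neq0
\end{equation*}
for all nonzero $u\in\Z^m$. Let $v_j$ be an extension of $w\circ\sigma_j$ from $F(a)$ to $\R$.
\end{proof}

\subsection{Separating a finite set}
An arbitrary tuple need not be rotund, but it gives rise to a rotund one after a small extension of the base field.

\begin{thm}\label{separate}
Let $F_0$ be a subfield of $\R$, let $A\subseteq\R_{>0}$ be finite and let $q\geq1$ be an integer. Then there are a field $F$ with $F_0\subseteq F\subseteq\R$ and valuations $v_1,\dots,v_q$ on $\R$, trivial on $F$, such that
\begin{itemize}
\item[(i)] $\td(F/F_0)\leq\md(A)/q$, and
\item[(ii)] if $x,x'\in A$ and $v_j(x)=v_j(x')$ for all $j$, then $x'/x\in F$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\Lambda$ be the subspace generated by $A$. For a subspace $\Lambda'$ of $\Lambda$ put
\begin{equation*}
\delta(\Lambda')=q\cdot\td(\Lambda'/F_0)-\dim\Lambda'.
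\end{equation*}
This function takes finitely many values. Choose $\Lambda_0$ with $\delta(\Lambda_0)$ minimal and set $F=F_0(\Lambda_0)$. Since $\delta(\Lambda_0)\leq\delta(\{1\})=0$, we get (i).

Let $a=(a_1,\dots,a_m)$ be a basis of a complement of $\Lambda_0$ in $\Lambda$. Let $L$ be a subgroup of $\Z^m$, and let $\Lambda'$ be the subspace generated by $\Lambda_0$ and $\chi_L(a)$. Then
\begin{equation*}
0\leq\delta(\Lambda')-\delta(\Lambda_0)=q\cdot\td(\chi_L(a)/F)-\rk L.
\end{equation*}
So $a$ is $q$-rotund over $F$. Take $v_1,\dots,v_q$ as in Proposition \ref{rotundval}.

Let $x,x'$ be as in (ii). There are an integer $r\geq1$, $\lambda\in\Lambda_0$ and $u\in\Z^m$ with $(x'/x)^r=\lambda\chi_u(a)$. Then $v_j(\chi_u(a))=0$ for all $j$, so $u=0$. As $\Lambda_0$ is a subspace, $x'/x\in\Lambda_0\subseteq F$.
\end{proof}

\section{Sumsets}

In this section we prove Theorems A and B. The exponent $\tau$ does not appear until Subsection \ref{proofB}.

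\subsection{Main Lemma}
We first show that a sum of two independent random variables nearly determines the valuation of each summand.

\begin{lem}\label{list}
Let $v$ be a valuation on $\R$, and let $X,Y$ be independent real random variables with finitely many values. Suppose that $Y$ takes each of its values with probability at least $1/M$. Put $\ell=1+\log M$ and let $0<\varepsilon\leq1$. Then there are subsets $\mathcal L(s)$ of the value group, for $s\in\R$, such that $|\mathcal L(s)|\leq2\ell/\varepsilon$ and
\begin{equation*}
\Pr\big[X\neq0\text{ and } v(X)\notin\mathcal L(X+Y)\big]\leq\varepsilon.
\end{equation*}
\end{lem}

\begin{proof}
Let $\mu$ be the distribution of $Y$. For $z\in\R$ and $\gamma$ in the value group, consider the balls
\begin{equation*}
U(z,\gamma)=\{z'\in\R: v(z'-z)>\gamma\},\qquad\overline U(z,\gamma)=\{z'\in\R: v(z'-z)\geq\gamma\}.
\end{equation*}
Let $H(z)$ be the set of all $\gamma$ such that
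\begin{equation*}
\mu(\overline U(z,\gamma))>0\quad\text{and}\quad\mu(U(z,\gamma))\leq\tfrac12\,\mu(\overline U(z,\gamma)).
\end{equation*}
If $\gamma<\gamma'$ lie in $H(z)$, then $\overline U(z,\gamma')\subseteq U(z,\gamma)$, and so $\mu(\overline U(z,\gamma'))\leq\frac12\mu(\overline U(z,\gamma))$. Every positive value of $\mu$ lies between $1/M$ and $1$. Hence $|H(z)|\leq\ell$.

Let $x\neq0$, let $y$ be a value of $Y$, and put $s=x+y$ and $\gamma=v(x)$. The balls $\overline U(s,\gamma)$ and $\overline U(y,\gamma)$ coincide, and they have positive measure because they contain $y$. The balls $U(s,\gamma)$ and $U(y,\gamma)$ are disjoint subsets of this ball, so one of them has at most half its measure. Therefore
\begin{equation}\label{light}
v(x)\in H(x+y)\cup H(y).
\end{equation}

Let $\Pi$ be the set of all $\gamma$ with $\Pr[v(X)=\gamma]\geq\varepsilon/\ell$, and put $\mathcal L(s)=H(s)\cup\Pi$. Then $|\mathcal L(s)|\leq\ell+\ell/\varepsilon\leq2\ell/\varepsilon$. If $X\ne0$ and $v(X)\notin\mathcal L(X+Y)$, then $v(X)\in H(Y)\setminus\Pi$ by \eqref{light}. By independence, this event has probability at most $\ell\cdot\varepsilon/\ell=\varepsilon$ conditionally on each value of $Y$.
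\end{proof}

\begin{lem}[Main Lemma]\label{mainlemma}
Let $F_0$ be a subfield of $\R$, let $k\geq2$ and let $g_1,\dots,g_k\in F_0(T)$ be non-constant. Let $q\geq1$ be an integer and let $0<\eta<1$. Let $A\subseteq\R_{>0}$ be a set of $n\geq2$ elements that contains no pole of any $g_i$. Then at least one of the following holds:
\begin{itemize}
\item[(i)] $\displaystyle|g_1(A)+\dots+g_k(A)|\geq\frac{\eta^k}{2}\Big(\frac{\eta^k}{17k^2q\log n}\Big)^{kq}\,n^k$;
\item[(ii)] there is $A'\subseteq A$ such that $|A'|\geq(1-\eta)n$ and
\begin{equation*}
\td(A'/F_0)\leq\frac{\md(A)}{q}+k-1.
\end{equation*}
\end{itemize}
\end{lem}

\begin{proof}
Take $F$ and $v_1,\dots,v_q$ as in Theorem \ref{separate}, and assume that (ii) fails. Then for all $z_1,\dots,z_{k-1}\in\R$, more than $\eta n$ elements of $A$ are transcendental over $F(z_1,\dots,z_{k-1})$. Let $X_1,\dots,X_k$ be independent and uniformly distributed on $A$. Revealing them one at a time, we see that they are algebraically independent over $F$ with probability at least
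\begin{equation*}
\alpha:=\eta^k.
\end{equation*}

Apply (V3) to $g_i(T)$ and to $g_i(1/T)$. This gives $\kappa_i^{+},\kappa_i^{-}\in F_0$ and nonzero integers $e_i^{+},e_i^{-}$ such that for all $j$ and all $x\in A$,
\begin{equation}\label{readoff}
v_j\big(g_i(x)-\kappa_i^{\pm}\big)=e_i^{\pm}\,v_j(x)\quad\text{whenever}\quad\pm v_j(x)>0.
\end{equation}
For each $i$, each $j$ and each sign, apply Lemma \ref{list} to $v_j$ and the random variables
\begin{equation*}
X=g_i(X_i)-\kappa_i^{\pm},\qquad Y=\kappa_i^{\pm}+\sum_{l\neq i}g_l(X_l),
\end{equation*}
with $M=n^{k-1}$ and $\varepsilon=\alpha/(4kq)$. In every case $X+Y=\sum_lg_l(X_l)$. Since $1+\log M\leq k\log n$, we obtain sets $\mathcal L_{ij}^{\pm}(s)$ with at most $8k^2q\log n/\alpha$ elements each.

Let $x\in A^k$ and $s=\sum_lg_l(x_l)$. Call $x$ \emph{good} if its coordinates are algebraically independent over $F$ and
\begin{equation*}
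g_i(x_i)=\kappa_i^{\pm}\quad\text{or}\quad v_j\big(g_i(x_i)-\kappa_i^{\pm}\big)\in\mathcal L_{ij}^{\pm}(s)
\end{equation*}
for all $i$, all $j$ and both signs. The proportion of good tuples is at least $\alpha-2kq\varepsilon=\alpha/2$.

Fix $s\in\R$ and consider the good tuples $x$ with $\sum_lg_l(x_l)=s$. By \eqref{readoff}, either $v_j(x_i)=0$, or $e_i^{\pm}v_j(x_i)\in\mathcal L_{ij}^{\pm}(s)$ for one of the two signs. Value groups are torsion-free, so there are at most $17k^2q\log n/\alpha$ possibilities for $v_j(x_i)$. Hence the matrix $(v_j(x_i))_{i,j}$ takes at most
\begin{equation}\label{patterns}
\Big(\frac{17k^2q\log n}{\alpha}\Big)^{kq}
\end{equation}
values on these tuples.

We show that the matrix determines the tuple. Let $x,x'$ be good tuples with the same sum $s$ and the same matrix. By Theorem \ref{separate}(ii), $x_i'=\lambda_ix_i$ with $\lambda_i\in F$ and $\lambda_i>0$. Then
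\begin{equation*}
\sum_{i=1}^k\big(g_i(\lambda_ix_i)-g_i(x_i)\big)=0.
\end{equation*}
Since $x_1,\dots,x_k$ are algebraically independent over $F$, each rational function $g_i(\lambda_iT)-g_i(T)$ is constant. Write $g_i=\kappa+T^e\rho$ as in \eqref{expansion}. Then
\begin{equation*}
g_i(\lambda_iT)-g_i(T)=T^e\big(\lambda_i^e\rho(\lambda_iT)-\rho(T)\big).
\end{equation*}
If $\lambda_i^e\neq1$, this has order $e\neq0$ at $0$ and is not constant. So $\lambda_i^e=1$, and $\lambda_i=1$ because $\lambda_i$ is positive. Thus $x=x'$.

There are at least $\alpha n^k/2$ good tuples, and the number of them with any given sum is at most \eqref{patterns}. This gives (i).
\end{proof}

\subsection{Proof of Theorem B}\label{proofB}
Let $N$ be as in \eqref{wsc} and let $F_0$ be the field generated by the coefficients of the $g_i$ and $h_i$. Put
\begin{equation*}
q=4N,\qquad b=\td(F_0)+k-1,\qquad D=k+qk(k+1).
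\end{equation*}
Let $n=|A|$. By decreasing $c$ we may assume that $n\geq4$. Put $t=\lceil\log n\rceil$ and $\eta=1/(4t)$, so that $\eta\geq1/(8\log n)$.

We try to construct sets $A=A_0\supseteq A_1\supseteq\dots\supseteq A_t$ such that
\begin{equation}\label{descent}
|A_{i+1}|\geq(1-2\eta)|A_i|\quad\text{and}\quad\md(A_{i+1})\leq\tfrac12\md(A_i)+N(2b+1).
\end{equation}
The first inequality ensures that $|A_i|\geq(1-2\eta t)n=n/2$ throughout.

Suppose that $A_i$ has been constructed and $i<t$, and let $m=\md(A_i)=\md(A_i^{\tau})$. Apply Lemma \ref{mainlemma} to $A_i$ with $g_1,\dots,g_k$, and to $A_i^{\tau}$ with $h_1,\dots,h_k$. If (i) holds in either case, then the corresponding sumset has at least
\begin{equation*}
\frac{\eta^k}{2}\Big(\frac{\eta^k}{17k^2q\log n}\Big)^{kq}\Big(\frac n2\Big)^k\geq c\,\frac{n^k}{(\log n)^D}
\end{equation*}
elements, where $c>0$ depends only on $k$ and $N$, and we are done.

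Otherwise (ii) holds in both cases. So there are $A',A''\subseteq A_i$, each with at least $(1-\eta)|A_i|$ elements, such that
\begin{equation*}
\td(A')\leq\frac mq+b\quad\text{and}\quad\td\big((A'')^{\tau}\big)\leq\frac mq+b.
\end{equation*}
Put $A_{i+1}=A'\cap A''$. Then $|A_{i+1}|\geq(1-2\eta)|A_i|$, and the weak Schanuel condition gives
\begin{equation*}
\md(A_{i+1})\leq N\Big(\frac{2m}{q}+2b+1\Big)=\frac m2+N(2b+1).
\end{equation*}
Hence \eqref{descent} holds.

It remains to treat the case that the construction reaches $A_t$. Since $\md(A_0)\leq n\leq2^t$, we get from \eqref{descent} that
\begin{equation*}
\md(A_t)\leq1+2N(2b+1).
\end{equation*}
This bound does not depend on $A$. By Proposition \ref{boundedrank}, there is $c_1>0$, independent of $A$, such that
\begin{equation*}
|g_1(A)+\dots+g_k(A)|\geq|g_1(A_t)+\dots+g_k(A_t)|\geq c_1(n/2)^k.
\end{equation*}
This finishes the proof of Theorem B. \qed

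\subsection{Proof of Theorem A}
The first statement is Theorem B with $g_i=h_i=T$ for all $i$. In this case $c$ and $D$ depend only on $k$ and $N$, and $D=4k^2+5k$ when $N=1$.

For the second statement we use Pl\"unnecke's inequality (see \cite{tv}, Section 6.5). It says that finite nonempty subsets $X,B$ of an abelian group satisfy
\begin{equation*}
|kX|\leq\Big(\frac{|X+B|}{|B|}\Big)^k|B|.
\end{equation*}
Fix an integer $k\geq\max\{2,1/\varepsilon\}$. By the first statement there is $c_2>0$, independent of $A$, such that one of the sets $X\in\{A,A^{\tau}\}$ satisfies $|kX|\geq c_2|A|^{k-1}$. For this $X$ and every $B$,
\begin{equation*}
|X+B|\geq|kX|^{1/k}|B|^{1-1/k}\geq c_2^{1/k}\,(|A||B|)^{1-\varepsilon}.
\end{equation*}
Taking for $B$ the other one of the two sets $A,A^{\tau}$ gives the bound for $|A+A^{\tau}|$. \qed

\begin{thebibliography}{99}

\bibitem{remarks} N. Alon, T. F. Bloom, W. T. Gowers, D. Litt, W. Sawin, A. Shankar, J. Tsimerman, V. Wang, M. M. Wood, \emph{Remarks on the disproof of the unit distance conjecture}, arXiv:2605.20695 (2026).

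\bibitem{abs} N. Alon, M. Buci\'c, L. Sauermann, \emph{Unit and distinct distances in typical norms}, Geom. Funct. Anal. 35 (2025), 1--42.

\bibitem{ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) 93 (1971), 252--268.

\bibitem{bkw} M. Bays, J. Kirby, A. J. Wilkie, \emph{A Schanuel property for exponentially transcendental powers}, Bull. Lond. Math. Soc. 42 (2010), 917--922.

\bibitem{bssz} T. F. Bloom, W. Sawin, C. Schildkraut, D. Zhelezov, \emph{The sum-product conjecture is false for real numbers}, preprint (2026).

\bibitem{bc} J. Bourgain, M.-C. Chang, \emph{On the size of $k$-fold sum and product sets of integers}, J. Amer. Math. Soc. 17 (2004), 473--497.

\bibitem{chang} M.-C. Chang, \emph{The Erd\H{o}s--Szemer\'edi problem on sum set and product set}, Ann. of Math. (2) 157 (2003), 939--957.

\bibitem{chang2} M.-C. Chang, \emph{Sum and product of different sets}, Contrib. Discrete Math. 1 (2006).

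\bibitem{enr} G. Elekes, M. B. Nathanson, I. Z. Ruzsa, \emph{Convexity and sumsets}, J. Number Theory 83 (2000), 194--201.

\bibitem{es} P. Erd\H{o}s, E. Szemer\'edi, \emph{On sums and products of integers}, in: Studies in Pure Mathematics, Birkh\"auser, Basel, 1983, 213--218.

\bibitem{ess} J.-H. Evertse, H. P. Schlickewei, W. M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. (2) 155 (2002), 807--836.

\bibitem{gall} F. Gallinaro, \emph{Exponential sums equations and tropical geometry}, Selecta Math. (N.S.) 29 (2023).

\bibitem{hrr} B. Hanson, O. Roche-Newton, M. Rudnev, \emph{Higher convexity and iterated sum sets}, Combinatorica 42 (2022), 71--85.

\bibitem{hier} P. Hieronymi, \emph{The real field with an irrational power function and a dense multiplicative subgroup}, J. Lond. Math. Soc. (2) 83 (2011), 153--167.

\bibitem{js} G. Jones, T. Servi, \emph{On the decidability of the real field with a generic power function}, J. Symb. Log. 76 (2011), 1418--1428.

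\bibitem{lrn} L. Li, O. Roche-Newton, \emph{Convexity and a sum-product type estimate}, Acta Arith. 156 (2012), 247--255.

\bibitem{mudgal} A. Mudgal, \emph{An Elekes--R\'onyai theorem for sets with few products}, Int. Math. Res. Not. (2024).

\bibitem{rosenlicht} M. Rosenlicht, \emph{On Liouville's theory of elementary functions}, Pacific J. Math. 65 (1976), 485--492.

\bibitem{st} D. D. Sleator, R. E. Tarjan, \emph{A data structure for dynamic trees}, J. Comput. System Sci. 26 (1983), 362--391.

\bibitem{sw} S. Stevens, A. Warren, \emph{On sum sets and convex functions}, Electron. J. Combin. 29 (2022).

\bibitem{tv} T. Tao, V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{zilber} B. Zilber, \emph{The theory of exponential sums}, arXiv:1501.03297.

\end{thebibliography}

\end{document}
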